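# The Bruhat order on cominuscule Levi orbits and on Hermitian symmetric varieties of loop groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gandini and Maffei determined the closure order of the Borel orbits in $G/L$, where $L$ is a Levi factor of a parabolic subgroup with abelian unipotent radical. We extend their theorem to an arbitrary Levi subgroup of a symmetrizable Kac–Moody group, for the orbits which meet a cominuscule Schubert cell. The same proof gives a non-recursive description of the whole Bruhat order for the loop group of any Hermitian symmetric subgroup, acting on the affine flag variety. The known theorem on abelian ideals is a special case. We also obtain the Bruhat order on duals of abelian ideals, on Borel-stable abelian subalgebras of isotropy representations, and on jets of abelian nilradicals.

## 1. Introduction

Let $\Bbbk$ be an algebraically closed field. We consider a group $G$ with subgroups $T\subset B$, Weyl group $W$, real roots $\Phi=\Phi^+\sqcup\Phi^-$ and simple roots $\Delta$. We fix a coweight $\lambda$ which is integral on the roots, and call $\langle\lambda,\beta\rangle$ the *degree* of a root $\beta$. These data are of one of two kinds.

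**(KM)** $G$ is a minimal symmetrizable Kac–Moody group, with linearly independent simple roots and linearly independent simple coroots. In characteristic $p>0$ we assume that the squared lengths of the simple roots can be normalized to be integers prime to $p$. The coweight $\lambda$ is $W$-conjugate to a dominant or antidominant coweight $\lambda_0$. The groups $L$, $P$, $P^-$ are generated by $T$ and the root subgroups of degree $=0$, $\geq0$, $\leq0$ respectively.

**(Loop)** $\operatorname{char}\Bbbk\neq2$, and $H$ is a simply connected almost simple group. We are given a standard parabolic subgroup $Q=MQ^{\mathrm u}$ with nontrivial abelian unipotent radical, and $\lambda$ is its cominuscule coweight. Put $F=\Bbbk((t))$ and $G=H(F)$, let $B$ be the standard Iwahori subgroup, and set
$$L=[M,M](F)\,T(\Bbbk[[t]]),\qquad P=L\,Q^{\mathrm u}(F),\qquad P^-=L\,(Q^-)^{\mathrm u}(F).$$
We regard $\lambda$ as an element of the real vector space with basis the affine simple coroots, and denote by $c$ the canonical central element.

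When $G$ is finite dimensional, (KM) allows every $\lambda$. We do not require $P$ to contain $B$, nor $P^{\mathrm u}$ to be abelian.

We study the double cosets $BgL$ as $L$-orbits in the flag ind-variety $X=B\backslash G$. Put $\Phi^+(v)=\Phi^+\cap v^{-1}\Phi^-$ and
$$W^\lambda=\{v\in W:\ \text{every root in }\Phi^+(v)\text{ has degree }1\}.$$
These are Peterson's $\lambda$-minuscule elements for the dual root system [St], also called cominuscule elements [GK]. For an orthogonal set of roots $S$, write $\sigma_S=\prod_{\beta\in S}s_\beta$ and $e_S=\sum_{\beta\in S}e_\beta$.

**Definition 1.1.** A pair $(v,S)$ is *admissible* if $v\in W^\lambda$ and $S\subset\Phi^+(v)$ is orthogonal. Its orbit is $\mathcal O(v,S)=Bv\exp(e_S)L\subset X$.

The set $\Lambda=W\lambda$ carries the dominance order $\leq$ defined by the simple coroots. We need a second order $\preceq$. In case (KM), identify $\Lambda$ with the minimal coset representatives for the stabilizer of $\lambda_0$. Then $\preceq$ is the Bruhat order if $\lambda_0$ is antidominant, and its opposite if $\lambda_0$ is dominant. In case (Loop), $\preceq$ is the dominance order.

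**Theorem 1.2.** *The admissible pairs parametrize the $L$-orbits in $Z=\bigcup_{v\in W^\lambda}B\backslash BvBL$. Moreover $\mathcal O(u,R)\subset\overline{\mathcal O(v,S)}$ if and only if*
$$u\leq v,\qquad u\sigma_R\lambda\preceq v\sigma_S\lambda,\qquad \sigma_{u(R)}\leq\sigma_{v(S)}.$$

Suppose that $G$ is finite dimensional and $\lambda$ is dominant and cominuscule. Then $W^\lambda=W^P$, $Z=X$, and the second inequality reads $[v\sigma_S]^P\leq[u\sigma_R]^P$. This case is the Richardson–Ryan conjecture, proved by Gandini and Maffei [GM]. Type A was treated earlier by Wyser [Wy], and simply laced groups in characteristic 2 by Carmassi [Ca].

In general $Z$ is smaller than $X$, as it must be when $L$ is not spherical. In case (Loop), however, the translates of $Z$ exhaust $X$, and we obtain a complete answer. Let $W_H$ be the Weyl group of $H$.

**Theorem 1.3.** *In case (Loop), the $M(F)$-orbits in the affine flag variety are parametrized by the pairs $(\xi,\Sigma)$, where $\xi\in W_H\lambda$ and $\Sigma$ is an orthogonal set of negative affine roots $\beta$ with $\langle\xi,\beta\rangle=1$. A representative is $B\exp(e_\Sigma)w$, where $w\lambda=\xi$. The orbit $(\xi',\Sigma')$ lies in the closure of $(\xi,\Sigma)$ if and only if $\sigma_{\Sigma'}\leq\sigma_\Sigma$ and, for some $n\in\mathbb Z$,*
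$$\xi\leq\xi'+nc\qquad\text{and}\qquad\sigma_{\Sigma'}\xi'+nc\leq\sigma_\Sigma\xi .$$

These orbits correspond to the Iwahori orbits in $(H/M)(F)$. Chen and Yi [CY] parametrized such orbits for symmetric varieties in general, and studied the singularities of their closures. Tong [To] treated the parametrization in type AIII. I know of no earlier non-recursive description of their closure order.

As in [GM], the induction starts from a linear problem. For $v\in W^\lambda$, the group $B_L=B\cap L$ acts on a space $\mathfrak a_v$ with basis $e_\beta$, $\beta\in\Phi^+(v)$, defined in Section 4.

**Theorem 1.4.** *The $B_L$-orbits in $\mathfrak a_v$ are the distinct orbits $B_Le_S$, with $S\subset\Phi^+(v)$ orthogonal. We have $e_R\in\overline{B_Le_S}$ if and only if $\sigma_{v(R)}\leq\sigma_{v(S)}$. Moreover*
$$\dim B_Le_S=\tfrac12\big(\ell(\sigma_{v(S)})+\operatorname{card}S\big).$$

This contains Panyushev's conjecture on abelian nilradicals [Pa, GM]. It also contains the extension to all abelian ideals by Gandini, Maffei, Möseneder Frajria and Papi [GMMP]. New cases are listed in Section 6.1. A different extension of [GMMP], to nilpotent orbits of height 2, is given in [GMP2].

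We use minimal parabolic subgroups in the manner of Richardson and Springer [RS]. From [GM] we take the three invariants of an orbit, the inductive construction of normal forms, and the idea of shortening $v$ by an auxiliary simple reflection. The theory of symmetric varieties is not available for our groups $L$, so we prove the required properties directly.

Sections 2 and 3 contain the combinatorics, and Section 4 the parametrization. Section 5 treats the minimal parabolic subgroups. Theorem 1.4 is proved in Section 6, and Theorems 1.2 and 1.3 in Section 7. We end by showing that the natural analogue of the Richardson–Ryan criterion for arbitrary symmetric varieties is false.

### 1.1. Notation and preliminaries

We write $U_\beta=\{u_\beta(a)\}$ for the root subgroups, and $\exp(\sum a_\beta e_\beta)=\prod u_\beta(a_\beta)$ when the factors commute. Elements of $W$ also denote their representatives in $G$. We use the following standard facts; see [Ku, Mar, Mat] for Kac–Moody groups and their flag varieties.

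* The stabilizer of $\lambda$ in $W$ is the group $W_L$ generated by the reflections of degree $0$. The Bruhat and Birkhoff decompositions, or the Iwasawa decomposition in case (Loop), give $G=\bigsqcup_{w\in W/W_L}BwP=\bigsqcup_{w\in W/W_L}BwP^-$.
* The orbit $B\backslash BwL$ is a copy of the flag ind-variety of $L$, and is closed in $X$.
* For $\alpha\in\Delta$, the map $X\to P_\alpha\backslash G$ is a $\mathbb P^1$-bundle. We call its fibres *$\alpha$-lines*. It is open and closed, so $\overline{P_\alpha Y}=P_\alpha\overline Y$ for all $Y\subset X$.

## 2. Cominuscule elements and the order on $W\lambda$

When $\alpha\in\Delta$ is understood, $\xi^\downarrow$ and $\xi^\uparrow$ denote the smaller and the larger of $\xi,s_\alpha\xi\in\Lambda$. The two orders agree on such pairs, and $\xi=\xi^\downarrow$ if and only if $\langle\xi,\alpha\rangle\leq0$. In general $\xi\preceq\xi'$ implies $\xi\leq\xi'$.

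**Lemma 2.1.**

i) *The maps $\xi\mapsto\xi^\downarrow$ and $\xi\mapsto\xi^\uparrow$ preserve $\preceq$.*

ii) *Let $\alpha\neq\gamma$ be simple roots. If $\chi\preceq s_\alpha\xi$ and $\chi\preceq s_\gamma\xi$, then $\chi\preceq\xi$.*

*Proof.* In case (KM), i) is the lifting property in a parabolic quotient. For ii), recall Deodhar's criterion [BB, Theorem 2.6.1]: $w\leq w'$ if and only if, for every maximal standard parabolic subgroup $W_J$, the minimal elements of $W_Jw$ and $W_Jw'$ satisfy the same inequality. Each such $W_J$ contains $s_\alpha$ or $s_\gamma$, and ii) follows.

In case (Loop), ii) is seen by comparing coefficients. For i), let $\xi\leq\xi'$. Only the coefficient of $\alpha^\vee$ in $\xi'-\xi$ can change, and it changes by at most $1$. So we may assume that it is zero, in which case $\langle\xi',\alpha\rangle\leq\langle\xi,\alpha\rangle$. Both numbers lie in $\{-1,0,1\}$. Hence $\xi'$ moves up whenever $\xi$ does, and $\xi$ moves down whenever $\xi'$ does. ∎

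A reduced word $v=s_{\alpha_r}\cdots s_{\alpha_1}$ defines an element of $W^\lambda$ exactly when
$$\langle s_{\alpha_{i-1}}\cdots s_{\alpha_1}\lambda,\alpha_i\rangle=1\quad\text{for all }i.\tag{1}$$
Then $\lambda-v\lambda=\sum\alpha_i^\vee$. In particular, if $v\in W^\lambda$ and $s_\alpha v<v$, then $s_\alpha v\in W^\lambda$ and $\langle v\lambda,\alpha\rangle=-1$. The next statement extends [GM, Proposition 2.3].

**Proposition 2.2.** *For $u,v\in W^\lambda$ the following are equivalent:*

i) $u\leq v$;

ii) $v=wu$ *with* $\ell(v)=\ell(w)+\ell(u)$;

iii) $v\lambda\preceq u\lambda$;

iv) $v\lambda\leq u\lambda$.

*Proof.* Clearly ii) implies i) and iii). Each of these implies iv), by the subword property in the case of i).

We prove that iv) implies ii) by induction on $\ell(u)$, allowing $\lambda$ to vary. Write $u=u's_\alpha>u'$. Then $\langle\lambda,\alpha\rangle=1$, and iv) shows that $s_\alpha$ occurs in a reduced word of $v$. If $i$ is least with $\alpha_i=\alpha$, then (1) gives $\sum_{j<i}\langle\alpha_j^\vee,\alpha\rangle=0$. All terms are nonpositive, so $s_\alpha$ commutes with $s_{\alpha_j}$ for $j<i$. Thus $v=v's_\alpha>v'$, and the induction applies to $u',v'\in W^{s_\alpha\lambda}$. ∎

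**Lemma 2.3.** *Let $v\in W^\lambda$ and let $\beta,\gamma\in\Phi^+(v)$ be distinct.*

i) *We have $\langle\beta^\vee,\gamma\rangle\geq0$, and $U_\beta$ commutes with $U_\gamma$. If $\beta\perp\gamma$, then $U_{\pm\beta}$ commutes with $U_{\pm\gamma}$. The same commutation relations hold for root vectors.*

ii) *In case (KM), $\langle\beta^\vee,\gamma\rangle\leq1$ or $\langle\gamma^\vee,\beta\rangle\leq1$.*

*Proof.* i) Recall that $W$ preserves the positive imaginary roots. A root $i\beta+j\gamma$ with $i,j\geq1$ would therefore lie in $\Phi^+(v)$, although its degree is at least $2$. So there is no such root. When $\beta\perp\gamma$, apply $s_\beta$ and $s_\gamma$ to this conclusion.

ii) Suppose both integers are at least $2$. Define real roots $\beta_j$, $j\in\mathbb Z$, by $\beta_0=\gamma$, $\beta_1=\beta$ and $\beta_{j+1}=-s_{\beta_j}\beta_{j-1}$. Then
$$\beta_{j+1}+\beta_{j-1}=n_j\beta_j,$$
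where $n_j\geq2$ depends only on the parity of $j$. This recursion shows that the $\beta_j$ are distinct, that all have degree at least $1$, and that $s_\gamma\beta_j=-\beta_{-j}$.

Since $s_\gamma$ changes the sign of finitely many roots, infinitely many $\beta_j$ are positive and infinitely many are negative. This is impossible when $\lambda$ is conjugate to a dominant or antidominant coweight. ∎

## 3. The involutions attached to admissible pairs

For $w\in W$, let $w^\downarrow$ and $w^\uparrow$ be the least and the greatest element of $\langle s_\alpha\rangle w\langle s_\alpha\rangle$. By the lifting property, both operations preserve the Bruhat order.

If $\sigma$ is an involution, then $\sigma^\downarrow<\sigma^\uparrow$ are the only involutions in its double coset, and $\sigma=\sigma^\uparrow$ if and only if $\sigma(\alpha)<0$ (see [GM, Lemma 3.1]). In that case we call $\alpha$ a *descent* of $\sigma$.

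**Lemma 3.1.** *If $(v,R)$ and $(v,S)$ are admissible and $\sigma_R=\sigma_S$, then $R=S$.*

*Proof.* Each $\gamma\in R$ satisfies $\gamma=\frac12\sum_{\beta\in S}\langle\beta^\vee,\gamma\rangle\beta$. The coefficients are nonnegative by Lemma 2.3, and comparing degrees shows that their sum is $1$. By symmetry, the linearly independent sets $R$ and $S$ have the same convex hull. ∎

**Lemma 3.2.** *Let $(v,S)$ be admissible and put $\sigma=\sigma_{v(S)}$. Let $\alpha\in\Delta$ satisfy $s_\alpha v>v$, and put $\eta=v^{-1}\alpha$.*

i) *If $\sigma(\alpha)>0$ and $\langle v\lambda,\alpha\rangle\leq0$, then $\langle\sigma v\lambda,\alpha\rangle\leq0$.*

ii) *If $\sigma(\alpha)<0$, then $\langle v\lambda,\alpha\rangle=0$. Moreover the set $A$ of roots of the form $\beta+j\eta$, with $\beta\in S$ and $j\geq0$, satisfies $A\cup s_\eta A\subset\Phi^+(v)$.*

*Proof.* For $\beta\in S$, the negative root $v\beta$ is different from $-\alpha$. Hence
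$$\text{every root }i\beta+j\eta\text{ with }i\geq1,\ j\geq0\text{ lies in }\Phi^+(v).\tag{2}$$
Put $n_\beta=\langle\beta^\vee,\eta\rangle$. Then
$$\sigma(\alpha)=\alpha-\sum_{\beta\in S}n_\beta\,v\beta,\qquad \langle\sigma v\lambda,\alpha\rangle=\langle v\lambda,\alpha\rangle-\sum_{\beta\in S}n_\beta .$$
If all $n_\beta\geq0$, then $\sigma(\alpha)>0$ and i) holds. So fix $\beta\in S$ with $n_\beta<0$.

By (2), the roots $s_\eta\beta=\beta+r\eta$, where $r>0$, and $s_\beta\eta=\eta-n_\beta\beta$ have degree $1$. Thus $\eta$ has degree $0$ and $n_\beta=-1$. For $\beta'\in S\smallsetminus\{\beta\}$ and $j\geq1$, the vector $\beta'+j\eta$ pairs negatively with $\beta^\vee$. By (2) and Lemma 2.3 it is not a root. In particular $n_{\beta'}\geq0$.

If all these $n_{\beta'}$ vanish, then $\sigma(\alpha)=v(\eta+\beta)<0$. Otherwise $\langle\sigma v\lambda,\alpha\rangle\leq0$. This proves i).

Now let $\sigma(\alpha)<0$. By (2), $\eta+2\beta$ is not a root, so neither is $s_\beta(\eta+2\beta)=\eta-\beta$. The $\eta$-string through $\beta$ is therefore $\beta,\dots,\beta+r\eta$. It is $s_\eta$-stable and contained in $\Phi^+(v)$.

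It remains to consider $\beta'\in S$ with $n=n_{\beta'}>0$. We have $vs_\eta\beta'=s_\alpha v\beta'<0$, so we must show that $s_\eta\beta'>0$. The root
$$\rho=s_{\beta'}s_\beta\eta=\eta+\beta-n\beta'$$
satisfies $v\rho\leq\sigma(\alpha)<0$. If $\rho=-\eta$, comparing degrees gives $n=1$, so $\beta'=\beta+2\eta$ belongs to the string above. Otherwise $vs_\eta\rho<0$. Since $s_\eta\rho$ has degree $1-n\neq1$, it is a negative root. Hence $n\,s_\eta\beta'=\beta+(r-1)\eta-s_\eta\rho$ is positive. ∎

## 4. Parametrization of the orbits in $Z$ and in $\mathfrak a_v$

### 4.1. Three invariants

Fix $\zeta\in\Bbbk\smallsetminus\{0,1\}$. Let $\vartheta$ be the automorphism of $G$ induced by $\lambda(\zeta)$. It fixes $L$ pointwise and sends $u_\beta(a)$ to $u_\beta(\zeta^{\langle\lambda,\beta\rangle}a)$. For $x=Bg\in X$ define
$$\mu(x)=w\lambda\ \text{ if }g\in BwP,\qquad \nu(x)=w\lambda\ \text{ if }g\in BwP^-,\qquad g\vartheta(g)^{-1}\in B\sigma(x)B .$$
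These functions are constant on $L$-orbits.

**Lemma 4.1.** *On $\mathcal O(v,S)$ we have $\mu=v\lambda$, $\sigma=\sigma_{v(S)}$ and $\nu=\sigma\mu$.*

*Proof.* The first equality holds because $\exp(e_S)\in P$. For $a\neq0$ we have $u_\beta(a)\in U_{-\beta}s_\beta TU_{-\beta}$. By Lemma 2.3 it follows that $\exp(ae_S)\in U'\sigma_STU'$, where $U'=\prod_{\beta\in S}U_{-\beta}$ is contained in $v^{-1}Bv\cap P^-$. Taking $a=1$ gives $\nu$. Taking $a=1-\zeta$ gives $\sigma$, because $g\vartheta(g)^{-1}\in v\exp((1-\zeta)e_S)v^{-1}T$ for $g=v\exp(e_S)$. ∎

### 4.2. Normal forms

Let $\mathfrak g=\bigoplus\mathfrak g_i$ be the Lie algebra of $G$, graded by $\lambda$, and let $v\in W^\lambda$. No root of degree $0$ changes sign under $v$, so $B_L=v^{-1}Bv\cap L$. Hence $B_L$ acts on
$$E_v=\mathfrak g_1/(\mathfrak g_1\cap v^{-1}\mathfrak b).$$
We define $\mathfrak a_v$ to be the image of $\mathfrak g_1\cap\mathfrak b$ in $E_v$, and identify it with the span of the $e_\beta$, $\beta\in\Phi^+(v)$.

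The map $e\mapsto Bv\exp(e)$ identifies $\mathfrak a_v$ with the cell $B\backslash BvB$, and
$$Bv\exp(e)\,b^{-1}=Bv\exp(b\cdot e)\qquad(b\in B_L).\tag{3}$$
Indeed, if the left side equals $Bv\exp(e')$, then $h=b\exp(e)b^{-1}\exp(-e')$ lies in $v^{-1}Bv$. Adjoin to $\mathfrak g$ the grading derivation $d$, which is fixed by $L$. Then $\operatorname{Ad}(h)d-d\in v^{-1}\mathfrak b$, and its component of degree $1$ is $e'-\operatorname{Ad}(b)e$.

**Proposition 4.2.** *Every $B_L$-orbit in $\mathfrak a_v$ contains exactly one $e_S$ with $(v,S)$ admissible. The admissible pairs parametrize the $L$-orbits in $Z$, and these orbits are separated by $(\mu,\sigma)$.*

*Proof.* By Proposition 2.2 and Lemmas 3.1 and 4.1, distinct admissible pairs have distinct values of $(\mu,\sigma)$. In view of (3), it suffices to show that every element of $\mathfrak a_v$ is conjugate to some $e_S$.

We use induction on $\ell(v)$. Write $v=s_\alpha v_0>v_0$ and put $\beta_0=v_0^{-1}\alpha$. The projection $\mathfrak a_v\to\mathfrak a_{v_0}$ is equivariant, with kernel $\Bbbk e_{\beta_0}$. So we need only consider the elements of $e_S+\Bbbk e_{\beta_0}$, with $(v_0,S)$ admissible.

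If $\beta_0\perp S$, the cocharacter $\beta_0^\vee$ conjugates each of them to $e_S$ or to $e_{S\cup\{\beta_0\}}$. Otherwise choose $\beta\in S$ with $n=\langle\beta^\vee,\beta_0\rangle>0$, and put $m=\langle\beta_0^\vee,\beta\rangle$. We claim that $e_S+\Bbbk e_{\beta_0}\subset B_Le_S$.

Suppose first that $n=1$ or $m=1$. Then $\eta=\beta_0-\beta$ equals $s_\beta\beta_0$ or $-s_{\beta_0}\beta$, so it is a real root of degree $0$. The root $v\eta=-v\beta-\alpha$ is positive, hence $\eta>0$ and $U_\eta\subset B_L$.

If $n=1$, then $e_{\beta_0}$ generates a two-dimensional module for the $\mathfrak{sl}_2$ of $\beta$. If $m=1$, then $e_{-\beta}$ does so for the $\mathfrak{sl}_2$ of $\beta_0$. In either case $e_\eta=\pm[e_{-\beta},e_{\beta_0}]$ in the integral form of $\mathfrak g$. Lemma 2.3 now gives $[e_\eta,e_\beta]=\pm ne_{\beta_0}$, and $[e_\eta,e_{\beta'}]=0$ for the other $\beta'\in S$.

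For $j\geq1$, the vector $v(\beta_0+j\eta)=-\alpha+jv\eta$ is not a negative root. Therefore
$$u_\eta(a)\cdot e_S=e_S\pm na\,e_{\beta_0}\quad\text{in }\mathfrak a_v .$$
Either $n=1$, or $n$ is a ratio of squared root lengths. So $n\neq0$ in $\Bbbk$, and the claim follows.

If $m,n\geq2$, then Lemma 2.3 puts us in case (Loop), and $\beta_0=\beta+j\delta$, where $\delta$ is the null root. We have $j>0$ because $v\beta=-\alpha-j\delta$ is negative. Let $\bar\beta$ be the finite part of $\beta$. Then $\bar\beta^\vee(1+at^j)\in B_L$ sends $e_S$ to $e_S+2ae_{\beta_0}$ in $\mathfrak a_v$, which proves the claim. ∎

## 5. The action of the minimal parabolic subgroups

Fix $\alpha\in\Delta$. Along an $\alpha$-line, $\sigma$ stays in one double coset of $\langle s_\alpha\rangle$. We say that $\alpha$ is a *descent of* $x\in Z$ if it is a descent of $\sigma(x)$. Otherwise we call $x$ *low*.

**Lemma 5.1.** *Let $\Pi\subset X$ be an $\alpha$-line. The values of $\mu$ on $\Pi$ form an $\langle s_\alpha\rangle$-orbit $\{\mu^\downarrow,\mu^\uparrow\}$, and similarly for $\nu$. If $\mu^\uparrow\neq\mu^\downarrow$, the value $\mu^\uparrow$ is taken at exactly one point. If $\nu^\uparrow\neq\nu^\downarrow$, the value $\nu^\downarrow$ is taken at exactly one point.*

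We call these the *exceptional points* for $\mu$ and for $\nu$.

*Proof.* After translating by $P$, the line consists of $Bs_\alpha w$ and the points $Bu_{-\alpha}(a)w$, where $\langle w\lambda,\alpha\rangle\leq0$. Then $w^{-1}U_{-\alpha}w\subset P$, which proves the assertion on $\mu$. For $\nu$, use $P^-$. ∎

**Lemma 5.2.** *Let $x\in\mathcal O(v,S)$. If $s_\alpha v<v$, or if $\alpha$ is a descent of $x$, then the $\alpha$-line through $x$ is contained in $Z$.*

*Proof.* We may take $x=Bv\exp(e_S)$. If $s_\alpha v<v$, the line lies in $BvB\cup Bs_\alpha vB$.

Otherwise Lemma 3.2 ii) applies. The remaining points of the line are $Bvh_a\exp(e_S)$, where $h_a=s_\eta u_\eta(a)\in L$. By (2) and the commutator relations, $h_a\exp(e_S)h_a^{-1}$ lies in the product of the root subgroups indexed by $s_\eta A\subset\Phi^+(v)$. Its action on $d$ identifies it with $\exp(\operatorname{Ad}(h_a)e_S)$. Thus
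$$Bvh_a\exp(e_S)=Bv\exp\big(\operatorname{Ad}(h_a)e_S\big)\,h_a,\qquad \operatorname{Ad}(h_a)e_S\in\mathfrak a_v,\tag{4}$$
and these points belong to $Z$. ∎

**Proposition 5.3.** *Let $\Pi\subset Z$ be an $\alpha$-line.*

i) *$\Pi$ contains a low point.*

ii) *If $\alpha$ is a descent of $x\in\Pi$, then $\langle\mu(x),\alpha\rangle\in\{0,-1\}$, and $xL$ contains all but finitely many points of $\Pi$. Consequently $\mu(x)=\mu^\downarrow$, $\nu(x)=\nu^\uparrow$, and*
$$\overline{xL}=P_\alpha\,\overline{x'L}\quad\text{for every }x'\in\Pi.\tag{5}$$

iii) *The exceptional points of $\Pi$ are low. In particular, some low point has $\nu=\nu^\downarrow$.*

*Proof.* i) Consider
$$D=\{(Bg,Bh)\in\Pi\times\vartheta(\Pi):\ gh^{-1}\notin B\sigma^\uparrow B\}.$$
This set is closed, since $\sigma^\uparrow$ is the greatest relative position that can occur. It projects onto $\Pi$, because a coset $g'P_\alpha$ meeting $B\sigma^\uparrow B$ also meets $B\sigma^\uparrow s_\alpha B$. So $D$ contains a curve. The graph of $\vartheta$ is an ample divisor in $\mathbb P^1\times\mathbb P^1$, and therefore meets $D$. Hence the low points form a nonempty closed subset of $\Pi$.

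ii) The first assertion follows from (1) and Lemma 3.2 ii), and gives $\mu(x)=\mu^\downarrow$. Since $x$ is not low, there are finitely many low points. Thus almost all points of $\Pi$ have the same $(\mu,\sigma)$ as $x$, and they lie in $xL$ by Proposition 4.2. Lemma 5.1 then gives $\nu(x)=\nu^\uparrow$. Finally $\overline{xL}=\overline{\Pi L}=P_\alpha\overline{x'L}$.

iii) This follows from i) and ii). ∎

**Proposition 5.4.** *If $x\in Z$ and $y\in\overline{xL}$, then*
$$\mu(x)\preceq\mu(y),\qquad\nu(y)\preceq\nu(x),\qquad\sigma(y)\leq\sigma(x).\tag{6}$$

*Proof.* We use induction on $\ell(\sigma(x))$. If $\sigma(x)=1$, then $xL=B\backslash BvL$ is closed.

Otherwise choose a descent $\alpha$ of $x$ and a low point $x'$ on its $\alpha$-line. By (5), the $\alpha$-line through $y$ contains a point $y'\in\overline{x'L}$. The induction hypothesis and Lemma 2.1 give
$$\mu(x)=\mu(x')^\downarrow\preceq\mu(y')^\downarrow\preceq\mu(y),\qquad \nu(y)\preceq\nu(y')^\uparrow\preceq\nu(x')^\uparrow=\nu(x).$$
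Likewise $\sigma(y)\leq\sigma(y')^\uparrow\leq\sigma(x')^\uparrow=\sigma(x)$. ∎

## 6. The Bruhat order on the modules $\mathfrak a_v$

*Proof of Theorem 1.4.* By Proposition 4.2, the orbit $Y(v,S)=B_Le_S$ is the preimage of $\mathcal O(v,S)$ in $\mathfrak a_v$. So the inequality between involutions is necessary, by Proposition 5.4.

Put $\sigma=\sigma_{v(S)}$ and $\tau=\sigma_{v(R)}$, and assume $\tau\leq\sigma$. We use induction on $\ell(\sigma)$. If $\sigma=1$, then $R=S=\varnothing$. Otherwise let $\alpha$ be a descent of $\sigma$, and note that $\tau^\downarrow\leq\sigma^\downarrow$.

Suppose that $v_0=s_\alpha v<v$. Put $S'=S\cap\Phi^+(v_0)$ and $R'=R\cap\Phi^+(v_0)$. The fibre of $\mathfrak a_v\to\mathfrak a_{v_0}$ over $e$ is an $\alpha$-line with one point removed, namely the exceptional point $Bv_0\exp(e)$ for $\mu$. By Proposition 5.3, the pairs $(v_0,S')$ and $(v_0,R')$ have involutions $\sigma^\downarrow$ and $\tau^\downarrow$, and $Y(v,S)$ is dense in the preimage of $Y(v_0,S')$. The induction gives $e_{R'}\in\overline{Y(v_0,S')}$, hence $e_R\in\overline{Y(v,S)}$. Also $\dim Y(v,S)=\dim Y(v_0,S')+1$.

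Suppose that $s_\alpha v>v$, so that $\eta=v^{-1}\alpha$ has degree $0$. The group
$$P'=L\cap v^{-1}P_\alpha v=B_L\cup B_Ls_\eta U_\eta$$
acts on $E_v$, because $\mathfrak g_1\cap v^{-1}\mathfrak b=\mathfrak g_1\cap v^{-1}\mathfrak p_\alpha$. By (4) and Proposition 5.3 ii), we have $P'e_S\subset\overline{Y(v,S)}$. Hence this closure is $P'$-stable.

By (4) and Proposition 5.3 i), there is $e_{S'}\in P'e_S$ with $\sigma_{v(S')}=\sigma^\downarrow$. In the same way there is $e_{R'}\in P'e_R$ with $\sigma_{v(R')}=\tau^\downarrow$, where we take $R'=R$ if $\alpha$ is not a descent of $\tau$. By induction,
$$e_R\in P'e_{R'}\subset P'\,\overline{Y(v,S')}\subset\overline{Y(v,S)}.$$
The orbit $Y(v,S')$ lies in the boundary of $Y(v,S)$, and $Y(v,S)\subset U_\eta s_\eta Y(v,S')$. So again the dimensions differ by one.

Finally, in passing from $\sigma^\downarrow$ to $\sigma^\uparrow$, the length and the dimension of the $(-1)$-eigenspace increase by $(2,0)$ or by $(1,1)$. The dimension formula follows by induction. ∎

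### 6.1. Special cases

Let $\lambda_0$ be dominant and $w\in W^{\lambda_0}$. The span $\mathfrak a$ of the $e_{-\beta}$, $\beta\in\Phi^+(w)$, is an abelian subalgebra, stable under the Borel subgroup of the Levi subgroup of $\lambda_0$. Theorem 1.4 applies to it in two ways.

* Take $\lambda=-w\lambda_0$ and $v=w^{-1}$. Conjugation by $v$ identifies $\mathfrak a_v$ with $\mathfrak a$. The orbits in $\mathfrak a$ are indexed by the orthogonal sets $S\subset\Phi^+(w)$, and are ordered as the $\sigma_S$.
* Take $\lambda=\lambda_0$ and $v=w$. In characteristic $0$ we have $\mathfrak a_v=\mathfrak a^*$, and the orbits are ordered as the $\sigma_{w(S)}$.

For the homogeneous grading of an untwisted affine algebra, Peterson's correspondence identifies these subalgebras with the abelian ideals. The first statement is then the main theorem of [GMMP]. The second gives the closure order on the duals of abelian ideals, whose orbits were parametrized in [Pa].

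By [CMP], for a $\mathbb Z/2$-graded complex simple Lie algebra $\mathfrak h$, every Borel-stable abelian subalgebra of $\mathfrak h_1$ arises in the same way from the associated affine algebra. We thus obtain the closure order of the orbits parametrized in [GMP1] for these gradings.

Finally, in case (Loop), let $\Psi$ be the set of roots of $\mathfrak q^{\mathrm u}$. The extended affine Weyl group element $\beta\mapsto\beta-N\langle\lambda,\beta\rangle\delta$ has inversion set $\{\beta+j\delta:\beta\in\Psi,\ 0\leq j<N\}$. Up to a left factor of length zero it belongs to $W^\lambda$. So the Iwahori orbits in $\mathfrak q^{\mathrm u}\otimes\Bbbk[t]/(t^N)$, for the Iwahori subgroup of $M(F)$, are indexed by the orthogonal subsets $S$ of this set. They are ordered as the $\sigma_{S-N\delta}$.

## 7. The Bruhat order on $Z$ and on the affine flag variety

### 7.1. Proof of Theorem 1.2

For $x,y\in Z$, write $y\sqsubseteq x$ if (6) holds. By Proposition 2.2 and Lemma 4.1, these are the inequalities of the theorem. In view of Propositions 4.2 and 5.4, it remains to show that $y\sqsubseteq x$ implies $y\in\overline{xL}$.

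Let $x\in\mathcal O(v,S)$ and $y\in\mathcal O(u,R)$, and put $\sigma=\sigma(x)$. We use lexicographic induction on $(\ell(\sigma),\ \ell(v)-\ell(u))$. The case $u=v$ follows from Theorem 1.4, so assume $u<v$. Then $\sigma\neq1$, since otherwise $R=S=\varnothing$ and (6) would give $u\lambda=v\lambda$.

By (5) and the induction hypothesis, it suffices to establish the following.

$(\ast)$ *For some descent $\alpha$ of $x$, there are a low point $x'$ on the $\alpha$-line of $x$ and a point $y'\in Z$ on the $\alpha$-line of $y$ such that $y'\sqsubseteq x'$.*

**Case 1: some descent $\alpha$ of $x$ satisfies $\langle u\lambda,\alpha\rangle>0$.** By Proposition 2.2, we pass from $v\lambda$ to $u\lambda$ by steps $\xi\mapsto s_\gamma\xi=\xi+\gamma^\vee$ with $\gamma\in\Delta$. The pairing with $\alpha$ is initially nonpositive. It does not increase when $\gamma\neq\alpha$, and it becomes $1$ when $\gamma=\alpha$. Hence $\langle u\lambda,\alpha\rangle=1$, so that $u<s_\alpha u\in W^\lambda$.

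By Lemma 5.2, applied to $\mathcal O(s_\alpha u,R)$, the $\alpha$-line of $y$ lies in $Z$. A general point $\hat y$ of this line has $\mu(\hat y)=s_\alpha u\lambda$. Its orbit is dense in the line, since $(\mu,\sigma)$ separates orbits. By Proposition 5.3 ii) and monotonicity,
$$\mu(x)\preceq\mu(y)^\downarrow=\mu(\hat y),\qquad \nu(\hat y)\preceq\nu(y)^\uparrow\preceq\nu(x),\qquad \sigma(\hat y)\leq\sigma(y)^\uparrow\leq\sigma .$$
The second induction parameter has decreased, so $y\in\overline{\hat yL}\subset\overline{xL}$.

**Case 2: some descent $\alpha$ of $x$ satisfies $\langle u\lambda,\alpha\rangle\leq0$ and $(v\lambda)^\uparrow\preceq u\lambda$.** The $\alpha$-line of $y$ contains a low point $y'\in Z$ with $\nu(y')=\nu(y)^\downarrow$. If the line lies in $Z$, this is Proposition 5.3 iii). If it does not, Lemma 5.2 shows that $s_\alpha u>u$ and that $y$ is low, and Lemma 3.2 i) allows us to take $y'=y$.

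For any low point $x'$ on the $\alpha$-line of $x$ we get
$$\mu(x')\preceq(v\lambda)^\uparrow\preceq u\lambda\preceq\mu(y'),\qquad \nu(y')\preceq\nu(x)^\downarrow\preceq\nu(x'),\qquad\sigma(y')\leq\sigma^\downarrow=\sigma(x').$$
Thus $(\ast)$ holds.

**Case 3: neither of the previous cases occurs.** Every descent $\alpha$ of $x$ now satisfies $(v\lambda)^\uparrow\not\preceq u\lambda$. In particular $\langle v\lambda,\alpha\rangle\neq0$. By Lemma 3.2 ii), Proposition 2.2 and the lifting property,
$$s_\alpha v<v,\qquad u\not\leq s_\alpha v,\qquad s_\alpha u<u.\tag{7}$$

Since $u<v$, Proposition 2.2 provides $\gamma\in\Delta$ with $u\leq s_\gamma v<v$. By (7), $\gamma$ is not a descent of $x$. The $\gamma$-line of $x$ lies in $Z$; let $x_1$ be its exceptional point for $\mu$. Both $x$ and $x_1$ are low on this line, so $\sigma(x_1)=\sigma$. Therefore
$$\mu(x_1)=\mu(x)+\gamma^\vee,\qquad \nu(x_1)=\nu(x)+\sigma(\gamma^\vee).$$
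By Lemma 5.1, $\nu(x_1)-\nu(x)$ is a multiple of $\gamma^\vee$. As $\sigma(\gamma)>0$, this forces $\sigma(\gamma)=\gamma$ and $\nu(x_1)=s_\gamma\nu(x)\succeq\nu(x)$. Hence $y\sqsubseteq x_1$, and the induction gives
$$y\in\overline{x_1L}.$$

Choose a descent $\alpha$ of $\sigma$. Then $\alpha\neq\gamma$, and $\langle\mu(x_1),\alpha\rangle=-1+\langle\gamma^\vee,\alpha\rangle$. By Proposition 5.3 ii) this number is at least $-1$, so $\alpha\perp\gamma$.

Let $x'$ and $x_1'$ be the exceptional points for $\mu$ on the $\alpha$-lines of $x$ and $x_1$. Both are low, and their common involution $\sigma^\downarrow$ commutes with $s_\gamma$. Thus
$$\mu(x_1')=s_\gamma\mu(x')\succeq\mu(x'),\qquad\nu(x_1')=s_\gamma\nu(x').$$

By (5), the $\alpha$-line of $y$ contains a point $y'\in\overline{x_1'L}$. By (7) and Lemma 5.2 we have $y'\in Z$. Proposition 5.4 gives
$$\mu(x')\preceq\mu(y'),\qquad\sigma(y')\leq\sigma(x'),\qquad\nu(y')\preceq s_\gamma\nu(x').$$
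On the other hand,
$$\nu(y')\preceq\nu(y)^\uparrow\preceq\nu(x)^\uparrow\in\{\nu(x'),\ s_\alpha\nu(x')\}.$$
Lemma 2.1 ii) now yields $\nu(y')\preceq\nu(x')$. So $(\ast)$ holds, and the theorem is proved. ∎

### 7.2. Proof of Theorem 1.3

We have $M(F)=L\,T(F)$ and $\Lambda=W_H\lambda+\mathbb Zc$. An element $z\in T(F)$ sends $\lambda$ to $\lambda+nc$ for some $n\in\mathbb Z$. Every $n$ occurs, because the simple root defining $Q$ is long. Moreover $z$ normalizes $L$, $P$ and $P^-$, and is fixed by $\vartheta$. Hence $x\mapsto xz$ is a homeomorphism of $X$ which permutes the $L$-orbits, preserves $\sigma$, and adds $nc$ to both $\mu$ and $\nu$.

Choose $z$ central in $M(F)$ and acting on $\mathfrak q^{\mathrm u}(F)$ by $t^N$, with $N>0$. Every $L$-orbit contains a point $x=Bw\exp(e)$, where $e\in\mathfrak q^{\mathrm u}(F)$ and $w$ preserves the signs of the roots of degree $0$. Then
$$xz^{-j}=Bv\exp(t^{jN}e),\qquad v=wz^{-j},\qquad v\beta=w\beta-jN\langle\lambda,\beta\rangle\delta .$$
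All degrees lie in $\{-1,0,1\}$. For all large $j$ we therefore have $v\in W^\lambda$ and $\exp(t^{jN}e)\in B$, so $xz^{-j}\in Z$.

Now consider pairs $(\xi,\Sigma)$ as in the theorem, but with $\xi\in\Lambda$ arbitrary. Taking $w\lambda=\xi$ and $e=e_{w^{-1}\Sigma}$, we see that $z^{-j}$ carries the associated $L$-orbit to $\mathcal O(v,v^{-1}\Sigma)$ for large $j$. Conversely, $\mathcal O(v,S)$ is associated with $(v\lambda,v(S))$.

Any two orbits are moved into $Z$ by the same power of $z$. By Theorem 1.2, these pairs therefore parametrize all $L$-orbits in $X$, and the closure order is given by
$$\xi\leq\xi',\qquad\sigma_{\Sigma'}\xi'\leq\sigma_\Sigma\xi,\qquad\sigma_{\Sigma'}\leq\sigma_\Sigma .$$

An $M(F)$-orbit is the union over $n\in\mathbb Z$ of the $L$-orbits $(\xi+nc,\Sigma)$. On the closure of the $n$-th of them we have $\xi+nc\leq\mu\leq\nu\leq\sigma_\Sigma\xi+nc$. By Lemma 5.1, $\mu$ takes finitely many values on each Schubert variety. So each Schubert variety meets finitely many of these closures, and their union is closed. The theorem follows. ∎

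### 7.3. An example: the case of $\mathrm{SO}_7$

In a Hermitian symmetric variety, the closed orbits below $(v,S)$ are the $(w,\varnothing)$ with $[v\sigma_S]^P\leq w\leq v$. The theorem of [GM] can thus be restated as follows:

> $\mathcal O'\subset\overline{\mathcal O}$ if and only if $\sigma(\mathcal O')\leq\sigma(\mathcal O)$ and every closed orbit in $\overline{\mathcal O'}$ lies in $\overline{\mathcal O}$.

This statement makes sense for every symmetric variety, with $\sigma$ the involution attached to an orbit in [RS]. We show that it is false in general.

Let $\operatorname{char}\Bbbk\neq2$, $G=\mathrm{SO}_7$ and $\lambda=(1,1,0)$. Let $K=\mathrm{SO}_4\times\mathrm{SO}_3$ be the connected centralizer of $\lambda(-1)$. The simple roots are $\alpha_1=\varepsilon_1-\varepsilon_2$, $\alpha_2=\varepsilon_2-\varepsilon_3$ and $\alpha_3=\varepsilon_3$. The six closed $K$-orbits $C_\xi=B\backslash BwK$ are indexed by $\xi=w\lambda$ up to sign.

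For $\xi=(1,0,1)$ and $\xi'=(0,1,1)$, the root $\alpha_3$ is noncompact. Let $\mathcal O$ and $\mathcal O'$ be the dense orbits in $P_{\alpha_1}P_{\alpha_2}P_{\alpha_3}C_\xi$ and $P_{\alpha_1}P_{\alpha_2}P_{\alpha_3}C_{\xi'}$. In both cases the noncompact step is followed by two complex ascents. So, by [RS, §4 and §7], the two orbits have the same dimension and the same involution $s_1s_2s_3s_2s_1$.

If $Y\subset X$ is closed and $T$-stable, the $T$-fixed points of $P_\alpha Y$ are those of $Y$ together with their images under $s_\alpha$. Hence $\overline{\mathcal O'}$ contains exactly the four closed orbits indexed by $(0,1,\pm1)$ and $(1,0,\pm1)$, whereas $\overline{\mathcal O}$ contains all six. The two conditions above are satisfied. But $\mathcal O'$ and $\mathcal O$ are distinct and have the same dimension, so $\mathcal O'\not\subset\overline{\mathcal O}$.
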